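\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\Dd}{\mathrm{D}}
\newcommand{\Tr}{\mathrm{H}}
\newcommand{\Mp}{\mathcal{M}_{\mathrm{perv}}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\Perv}{\mathrm{Perv}}
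\newcommand{\DM}{\mathcal{DM}^{\textup{\'et}}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Nor}{\mathrm{Nor}^*}
\newcommand{\Hdg}{\mathrm{Hdg}^*}
\newcommand{\Sch}{\mathrm{Sch}_k}
\newcommand{\QP}{\mathrm{QP}_k}
\newcommand{\Var}{\mathrm{Var}_k}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\pH}{{}^{\mathrm{p}}\mathrm{H}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The Nori and Hodge realisations\\ from the external product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tubach's theorem that the six operations on perverse Nori motives and on mixed Hodge modules lift to $\infty$-categories, and that both theories receive realisation functors from Voevodsky motives which respect the operations and the weights. The lift is built from the external product of complexes by a Kan extension and a localisation, and is identified by a cofinality argument. Neither the constructible heart nor Nori's effaceability theorem is needed.
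\end{abstract}
\tableofcontents

\section*{Introduction}

Let $k$ be a field of characteristic zero. Three theories stand in for the conjectural mixed motivic sheaves on a $k$-variety $X$: the constructible \'etale motives $\DM_c(X)$, the perverse Nori motives $\Mp(X)$ of Ivorra and Morel \cite{IM}, and, for $k\subset\C$, Saito's mixed Hodge modules $\MHM(X)$ \cite{Sai90}. Each has six operations, those on Nori motives having been completed by Terenzi \cite{Ter24a}. Realisation functors from the first theory to the other two are due to Huber \cite{Hub00}, Levine and Nori over a point. Ivorra \cite{Ivo16} defined them over smooth bases, leaving open their compatibility with the operations. Tubach settled the general case with the following theorem, of which we give a new proof.

\begin{thm}[{\cite{Tub25}}; Theorems \ref{lift}, \ref{real}, \ref{RH} and Proposition \ref{weights} below]\label{main}
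Assume $k\subset\C$ wherever Hodge modules or the Betti realisation occur.
\begin{enumerate}
\item The six operations on $\Dd^b(\Mp(-))$ and on $\Dd^b(\MHM(-))$ lift to the derived $\infty$-categories, and extend to all $k$-schemes of finite type.
\item For every such scheme $X$ there are $\infty$-functors
\begin{gather*}
\Nor\colon\DM_c(X)\to\dcal^b(\Mp(X)),\qquad \Hdg\colon\DM_c(X)\to\dcal^b(\MHM(X)),\\
R_H\colon\dcal^b(\Mp(X))\to\dcal^b(\MHM(X))
\end{gather*}
which commute with the six operations, and $R_H\circ\Nor\simeq\Hdg$.
\item The functor $\Nor$ is compatible with the Betti and $\ell$-adic realisations, $R_H$ is t-exact, and the three functors are weight exact.
\end{enumerate}
\end{thm}

In view of the universal property of motives \cite{DG22}, the difficulty is to make $X\mapsto\dcal^b(\acal(X))$ a functor to symmetric monoidal $\infty$-categories, where $\acal$ is $\Mp$ or $\MHM$. One cannot simply derive $f^*$ and $\otimes$, because they are not exact for the perverse t-structure. Tubach therefore changes the heart. Adapting a geometric argument of Nori \cite{Nor02}, he proves that $\Dd^b(\acal(X))$ is also the derived category of its constructible heart. He then derives $f^*$ and $\otimes$ from that heart and compares them with the original operations. The only other proof we know is that of Jacobsen and Terenzi \cite{JT25}, for Nori motives. It goes through motivic Galois groups and, as its authors explain, uses the Hodge case of Tubach's theorem.

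We keep the perverse heart, on which the external product $\boxtimes$ is exact, and set
\[
\dcal(X)=\Big(\colim_{\varphi\colon X\to Y_1\times\dots\times Y_n}\dcal^b\big(\acal(Y_1\times\dots\times Y_n)\big)\Big)[W^{-1}].
\]
An object is a complex $K$ on a product, together with a map $\varphi$ along which it has yet to be pulled back. The transition functors add a factor $Z$ and send $K$ to $K\boxtimes\Q_Z$. The class $W$ consists of the arrows that become invertible when the pullbacks are carried out in the triangulated category. In this model $f^*$ is precomposition with $f$ and $\otimes$ is $\boxtimes$, so all coherences are automatic. To see that $\dcal(X)\simeq\dcal^b(\acal(X))$, one notes that the closed immersions $\varphi$ form a cofinal and weakly contractible subcategory, on which the localised diagram consists of equivalences (Proposition \ref{key}). The one geometric fact used is that pushforward along a closed immersion is fully faithful. This proposition replaces both Nori's argument and the comparison of the operations in \cite[Sections 2 and 3.2]{Tub25}.

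Working through embeddings is classical for $\mathcal D$-modules. The closest precedent is Terenzi's \cite{Ter24b}, where triangulated monoidal structures and functors are extended from smooth varieties, using that products make the category of embeddings connected. Indexing by finite sets and injections in order to obtain $\mathbb E_\infty$-structures is an idea from topology, going back to B\"okstedt; see \cite{SS12}.

Once the lift is built we follow Tubach's plan. The use of \cite{DG22} and \cite{BCKW}, the passage to $k(\sqrt{-1})$, the gluing to general schemes and the definition of $R_H$ on the hearts are all found in \cite{Tub25}. We prove these steps here, and use no result of that paper. They also become shorter: we obtain the commutation with the operations from conservativity, so that no \'etale descent theorem is needed. The other results of \cite{Tub25}, such as the theorem on the constructible heart, are not reproved.

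\subsection*{Organisation of the paper.}
Section \ref{recoll} lists the facts that we use about the three theories. In Section \ref{enh} we construct $\dcal$ and describe the functors out of it. Section \ref{realsec} contains the realisation functors and the weights. Appendix \ref{app} treats coefficient systems and their Zariski gluing.

\subsection*{Notations and conventions}
We write $\Sch$ for the $k$-schemes of finite type and $\QP$ for the quasi-projective ones. Ordinary categories are regarded as $\infty$-categories, and pseudo-functors as functors to $\Cat$. For an abelian category $\acal$, the stable $\infty$-category $\dcal^b(\acal)$ is the localisation of $\mathrm{Ch}^b(\acal)$ at the quasi-isomorphisms, and $\Dd^b(\acal)=\ho\dcal^b(\acal)$. All t-structures are perverse. A natural transformation \emph{commutes} with an operation if the corresponding exchange map is invertible. For a scheme $X$ outside the scope of the original constructions, $\dcal^b(\Mp(X))$ and $\dcal^b(\MHM(X))$ denote, as in \cite{Tub25}, the categories obtained by Zariski gluing. Their t-structures and weights are defined locally.

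\section{Recollections.}\label{recoll}

\subsection{\'Etale motives.}
Coefficient systems and their morphisms are recalled in Definition \ref{cosys}. Rational \'etale motives form a cocomplete coefficient system $\DM=\Ind\DM_c$, where $\DM_c(X)$ is the thick subcategory generated by the $f_\sharp\Q(n)$ for $f$ smooth. We denote by $\dcal^b_c$ the coefficient system of constructible $\Q_\ell$-complexes or, if $k\subset\C$, that of algebraically constructible complexes on $X(\C)$.

\begin{itemize}
\item[(M1)] The stable motivic homotopy category $\SH$ is the initial cocomplete coefficient system \cite[Theorem 7.14]{DG22}.
\item[(M2)] The morphism $\SH\to\DM$ is, on each $X$, the symmetric monoidal localisation that inverts the primes and kills a direct summand $\Q_X^-$ of the rational unit. This summand is compatible with pullbacks, and vanishes if $-1$ is a square on $X$ \cite[16.2.13, 16.2.14, 16.2.18]{CD19}.
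\item[(M3)] The Betti and $\ell$-adic realisations $\rho_B,\rho_\ell\colon\DM_c\to\dcal^b_c$ are morphisms of coefficient systems, and commute with the six operations on $\QP$. See \cite[Th\'eor\`eme 3.19]{Ayo10} and \cite[Section 7.2]{CD16}, and \cite[Section 1]{Ayo22} and \cite[2.1.2]{RS20} for the $\infty$-functors.
\item[(M4)] The category $\DM_c(X)$ has a bounded weight structure, preserved by restriction to open subsets \cite{Heb11,Bon14}. For $X\in\QP$, call \emph{Chow generators} the objects $P=p_*\Q_Y(n)[2n]$ with $Y$ smooth over $k$ and $p\colon Y\to X$ projective. The motives of weight $\leqslant0$ (\emph{resp.} $\geqslant0$) are generated under extensions and retracts by the $P[w]$ with $w\leqslant0$ (\emph{resp.} $w\geqslant0$).
\end{itemize}

\subsection{Perverse Nori motives and mixed Hodge modules.}
We treat two cases together. In the \emph{Nori case}, $\acal=\Mp$ and $\Var=\QP$. In the \emph{Hodge case}, $k=\C$, $\acal(X)=\MHM(X_{\mathrm{red}})$, and $\Var$ consists of the separated schemes in $\Sch$; subfields of $\C$ are dealt with by base change in Section \ref{realsec}. Objects of $\Var$ are called varieties. Put $\Tr(X)=\Dd^b(\acal(X))$, with unit $\Q_X$.

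The following is the triangulated theory to which Theorem \ref{main} refers. It is found in \cite[Theorem 0.1 and Section 4]{Sai90}, with \cite{MSS11} for the symmetry of $\boxtimes$, and in \cite[Theorem 5.1 and Section 6]{IM} and \cite{Ter24a}. As usual, Nori motives over a field too large to embed in $\C$ are obtained by continuity from finitely generated subfields \cite[Section 6]{IM}.

\begin{itemize}
\item[(H1)] With its six operations, $\Tr$ is a closed symmetric monoidal stable homotopy $2$-functor on $\Var$. That is, it satisfies the axioms of Definition \ref{cosys} in the triangulated setting.
\item[(H2)] The external product $M\boxtimes N=\mathrm{pr}_1^*M\otimes\mathrm{pr}_2^*N$ is obtained by forming total complexes from functors $\acal(X)\times\acal(Y)\to\acal(X\times Y)$ that are exact in each variable. Its associativity, symmetry and unit constraints, and its compatibility with isomorphisms of varieties, are obtained in the same way. This is how the monoidal structure is defined in both theories.
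\item[(H3)] There are faithful exact functors $\acal(X)\to\Perv(X)$, written $R_B$ and $R_\ell$ in the Nori case and $\rat$ in the Hodge case. The induced functors $R\colon\Tr(X)\to\ho\dcal^b_c(X)$ are t-exact and conservative. They form a symmetric monoidal morphism of stable homotopy $2$-functors which commutes with the six operations. Each $R(M)$ is lisse on a dense open subset of $X$.
\item[(H4)] Objects of $\acal(X)$ have finite length and a weight filtration. A subquotient of a pure object is pure of the same weight, and closed pushforward preserves and detects weights. A complex has weight $\leqslant w$ (\emph{resp.} $\geqslant w$) if each $\pH^n$ has weights $\leqslant w+n$ (\emph{resp.} $\geqslant w+n$). For $p$ as in (M4), the object $p_*\Q_Y(n)[2n]$ of $\Tr(X)$ is pure of weight $0$.
\end{itemize}

Nori motives come with a homological functor $h\colon\DM_c(X)\to\Mp(X)$. Three facts about it will be used, and only in connection with $R_H$, so we state them for $k\subset\C$.

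\begin{itemize}
\item[(N1)] The factorisation $\pH^0\rho_B\simeq R_B\circ h$ is universal among factorisations into a homological functor followed by a faithful exact one \cite[Sections 1 and 2.1]{IM}.
\item[(N2)] Call $A\in\DM_c(X)$ \emph{perverse} if $\rho_B(A)$ is. Then $\Mp(X)$ is already the universal abelian factorisation of $\rho_B$ on the perverse $A$ \cite[Section 1]{Ter24a}. In particular every object is a subquotient of $h(A)$ for a perverse $A$. By definition of the operations (\cite[Section 2]{IM}, \cite{Ter24a}) we have $h(\Q_k)=\Q_k$, and for $A,A'$ perverse and $p$ smooth of relative dimension $d$ there are isomorphisms
\[h(A)\boxtimes h(A')\simeq h(A\boxtimes A'),\qquad p^*h(A)[d]\simeq h(p^*A[d]),\]
which identify the structure isomorphisms of $R_B$ with those of $\rho_B$.
\item[(N3)] If $P$ is a Chow generator, $h(P[w])$ is pure of weight $w$ \cite[Section 6]{IM}.
\end{itemize}

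\section{Higher categorical lifts.}\label{enh}

\subsection{Categorical preliminaries.}
For a small symmetric monoidal category $I$, let $\Lax(I)$ be the $\infty$-category of lax symmetric monoidal functors $I\to(\Cat,\times)$. We use four general results.

\begin{itemize}
\item[(C1)] If $V$ has finite products, then $\Lax(V^\op)\simeq\Fun(V^\op,\CAlg(\Cat))$, the lax structure being the external product \cite[Theorem 2.4.3.18]{HA}. If $\pi\colon I\to V^\op$ is symmetric monoidal, then $\pi^*\colon\Lax(V^\op)\to\Lax(I)$ has a left adjoint $\pi_!$, given on underlying functors by left Kan extension (\cite[Proposition 2.12]{Gla16} and \cite[Proposition 3.6]{BMS24}).
\item[(C2)] Localisation $(\ccal,W)\mapsto\ccal[W^{-1}]$ is a left adjoint that preserves finite products \cite[Proposition 4.1.7.2]{HA}. Hence an object of $\Lax(I)$ can be localised objectwise, with the expected universal property, at classes of arrows that are preserved by the transition functors and by the products in each variable.
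\item[(C3)] The localisation of a stable $\infty$-category at the arrows with cone in a thick subcategory is stable. It is universal for exact functors killing that subcategory, and its homotopy category is the Verdier quotient \cite[Theorem I.3.3]{NS18}. An exact functor of stable $\infty$-categories is an equivalence, or has an adjoint, if and only if this holds on homotopy categories \cite[Section 3.3]{NRS20}.
\item[(C4)] For $\acal$ abelian and $\ccal$ stable, restriction $\Fun^{\mathrm{ex}}(\dcal^b(\acal),\ccal)\to\Fun^{\mathrm{ex}}(\acal,\ccal)$ is an equivalence \cite[Corollary 7.4.12]{BCKW}. A functor on $\acal$ is called exact if it preserves finite sums and sends short exact sequences to cofibre sequences.
\end{itemize}

\begin{lem}\label{families}
Let $\pcal,\bcal,\ccal\in\Lax(I)$ have transition functors and products that are exact in each variable, with $\pcal(Y)$ abelian and $\bcal(Y)$, $\ccal(Y)$ stable. Let $\pcal\to\bcal$ be a morphism exhibiting each $\bcal(Y)$ as $\dcal^b(\pcal(Y))$. Then restriction identifies the spaces of objectwise exact morphisms $\bcal\to\ccal$ and $\pcal\to\ccal$.
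\end{lem}
\begin{proof}
Consider the $\infty$-operad whose colours are the abelian categories and the stable $\infty$-categories, and whose operations are the functors exact in each variable, with abelian inputs whenever the output is abelian. The two spaces are mapping spaces between $I$-algebras in this operad. They are thus limits, over the same diagram, of spaces of operations $(\bcal(Y_1),\dots,\bcal(Y_n))\to\ccal(Z)$ and $(\pcal(Y_1),\dots,\pcal(Y_n))\to\ccal(Z)$ respectively. Restriction identifies these, by (C4) applied one variable at a time.
\end{proof}

\subsection{Lifting the six operations.}

Let $I$ be the category of finite families $Y=(Y_s)_{s\in S}$ of varieties. A morphism $(Y_s)_{s\in S}\to(Z_t)_{t\in T}$ is an injection $u\colon S\to T$ with $Z_{u(s)}=Y_s$. Disjoint union of families makes $I$ symmetric monoidal. Writing $|Y|=\prod_sY_s$ and sending $u$ to the projection $|Z|\to|Y|$, we get a symmetric monoidal functor $\pi\colon I\to\Var^\op$.

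\begin{constr}\label{constr}
For each variety $Z$, fix a bounded complex in $\acal(Z)$ representing $\Q_Z$. To $Y\in I$ attach the category $\mathrm{Ch}^b(\acal(|Y|))$. To a morphism $Y^1\sqcup\dots\sqcup Y^n\to Z$ attach the functor
\[
(K_1,\dots,K_n)\longmapsto K_1\boxtimes\dots\boxtimes K_n\boxtimes\big(\boxtimes_{t}\,\Q_{Z_t}\big),
\]
where $t$ runs over the indices not in the image. By (H2), $\boxtimes$ is coherently associative, symmetric and unital on complexes. The composite of two such functors is the external product of the same family of complexes as the functor attached to the composite morphism. So these data form an object of $\Lax(I)$. Inverting quasi-isomorphisms gives, by (C2),
\[\bcal\in\Lax(I),\qquad\bcal(Y)=\dcal^b(\acal(|Y|)),\]
with transition functors and products that are exact in each variable. In $\Tr$ the unit constraint removes the factors $\Q_{Z_t}$, so (H2) gives an equivalence $\ho\bcal\simeq\pi^*\Tr$ in $\Lax(I)$.

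Put $\lcal=\pi_!\bcal$, and let $\ev\colon\lcal\to\Tr$ be adjoint to $\bcal\to\pi^*\Tr$. Let $W_X$ be the class of arrows of $\lcal(X)$ that $\ev$ inverts. These classes are preserved by pullbacks and products, because $\ev$ is a morphism in $\Lax(\Var^\op)$. By (C1) and (C2) we obtain
\[
\dcal\colon\Var^\op\to\CAlg(\Cat),\qquad\dcal(X)=\lcal(X)[W_X^{-1}],
\]
together with a symmetric monoidal natural transformation $\ev\colon\dcal\to\Tr$.
\end{constr}

By (C1), $\lcal(X)=\colim_{J}\bcal(Y)$, where $J$ is the category of pairs $(Y,\varphi\colon X\to|Y|)$. In other words, $J$ consists of the finite families of morphisms out of $X$, with the injections of families as morphisms. We write $\varphi\sqcup\psi$ for the union of two families, and $c_\varphi\colon\bcal(Y)\to\dcal(X)$ for the canonical functor. Thus $\ev\circ c_\varphi=\varphi^*$. Let $W_\varphi$ be the class of arrows of $\bcal(Y)$ inverted by $\varphi^*$.

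\begin{prop}\label{key}
Let $(Y_0,\varphi_0)\in J$, with $\varphi_0$ a closed immersion. Then $c_{\varphi_0}$ and $\ev$ induce equivalences
\[\bcal(Y_0)[W_{\varphi_0}^{-1}]\simeq\dcal(X)\qquad\text{and}\qquad\ho\dcal(X)\simeq\Tr(X).\]
Moreover $\dcal(X)$ is already the localisation of $\lcal(X)$ at the images of the classes $W_\varphi$.
\end{prop}
\begin{proof}
Put $\bcal_\varphi=\bcal(Y)[W_\varphi^{-1}]$. The transition functors commute with pullback to $X$, so $\varphi\mapsto\bcal_\varphi$ is a diagram on $J$. Let $J'\subset J$ be the full subcategory of closed immersions.

For $\varphi\in J'$, the functor $\varphi^*\colon\Tr(|Y|)\to\Tr(X)$ has the fully faithful right adjoint $\varphi_*$, so it is a Verdier quotient. By (C3), $\bcal_\varphi$ is stable and $\varphi^*$ induces an equivalence $\ho\bcal_\varphi\simeq\Tr(X)$. Every transition functor over $J'$ is therefore exact and an equivalence on homotopy categories, hence an equivalence.

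Now let $\varphi\in J$ be arbitrary. As varieties are separated, $\psi\sqcup\varphi_0$ is a closed immersion for every $\psi\in J$. On the category of arrows $\varphi\to\psi$ with $\psi\in J'$, the inclusions
\[\psi\longrightarrow\psi\sqcup\varphi_0\longleftarrow\varphi\sqcup\varphi_0\]
are natural transformations joining the identity to a constant functor. This category is thus weakly contractible. So $J'$ is cofinal in $J$ \cite[Theorem 4.1.3.1]{HTT}, and taking for $\varphi$ the empty family shows that $J'$ is itself weakly contractible. A diagram of equivalences on a weakly contractible category has any of its values as colimit. Hence
\[\bcal_{\varphi_0}\xrightarrow{\ \sim\ }\colim_{J'}\bcal_\varphi\xrightarrow{\ \sim\ }\colim_J\bcal_\varphi.\]

By its universal property, the last term is the localisation of $\lcal(X)$ at the images of the $W_\varphi$, which lie in $W_X$. The functor from it to $\Tr(X)$ induced by $\ev$ is conservative, since $\ho\bcal_{\varphi_0}\simeq\Tr(X)$. So this localisation inverts all of $W_X$, and it is $\dcal(X)$.
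\end{proof}

\begin{thm}\label{lift}
For every variety $X$ we have $\dcal(X)\simeq\dcal^b(\acal(X))$, and $\ev\colon\ho\dcal\to\Tr$ is an equivalence of symmetric monoidal $2$-functors. The functor $\dcal$ is a coefficient system and extends to one on $\Sch$. Its six operations lift those of $\Tr$.
\end{thm}
\begin{proof}
For the first sentence, apply Proposition \ref{key} to $Y_0=(X)$ and $\varphi_0=\mathrm{id}_X$. Each $c_\varphi$ is exact, being a transition functor followed by the Verdier quotient $c_{\varphi\sqcup\varphi_0}$. Under our identification $f^*=c_f$ and $\otimes=c_{\varphi_0\sqcup\varphi_0}\circ\boxtimes$, so these functors are exact in each variable. By (C3) and (H1) the required adjoints exist. The remaining axioms say that certain maps are invertible, which is tested on homotopy categories. Proposition \ref{glue} extends $\dcal$ to $\Sch$. The other operations are obtained from $f^*$ and $\otimes$ by adjunction and composition, so they too lift those of $\Tr$.
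\end{proof}

\subsection{Lifting functors.}

Let $I^\sm\subset I$ consist of the families of smooth, nonempty, equidimensional, quasi-projective varieties. For $Y\in I^\sm$ put
\[\pcal(Y)=\acal(|Y|)[-\dim|Y|]\subset\bcal(Y).\]
For $Z$ smooth and equidimensional, $\Q_Z[\dim Z]$ is perverse. Hence these ordinary abelian categories form a subobject $\pcal$ of $\bcal$ in $\Lax(I^\sm)$.

\begin{prop}\label{univ}
Let $\ccal$ be a coefficient system on $\Sch$. Restriction identifies the space of exact symmetric monoidal natural transformations $\dcal\to\ccal$ with the space of objectwise exact morphisms $F\colon\pcal\to\pi^*\ccal$ in $\Lax(I^\sm)$ whose exact extensions $F_Y\colon\bcal(Y)\to\ccal(|Y|)$ satisfy
\begin{equation}\label{supp}
\varphi^*K=0\ \Longrightarrow\ \varphi^*F_Y(K)=0\qquad\text{for all $K\in\bcal(Y)$ and $\varphi\colon X\to|Y|$ in $\QP$.}
\end{equation}
\end{prop}
\begin{proof}
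By Proposition \ref{glue} we may work on $\QP$. Run Construction \ref{constr} with $I^\sm\to\QP^\op$ in place of $\pi$, and call the result $\dcal^\sm$. Every $X\in\QP$ is closed in a nonempty open subset $Y_0$ of a projective space, and the proof of Proposition \ref{key} applies unchanged. The natural morphism $\dcal^\sm\to\dcal|_{\QP}$ is then an equivalence, as both values at $X$ are the same Verdier quotient of $\bcal(Y_0)$.

By (C1), (C2) and the last assertion of Proposition \ref{key}, a transformation $\dcal^\sm\to\ccal$ amounts to a morphism $F\colon\bcal\to\pi^*\ccal$ in $\Lax(I^\sm)$ such that $\varphi^*F_Y$ inverts $W_\varphi$ for all $\varphi$. It is exact if and only if the $F_Y$ are, and the condition then reads \eqref{supp}. Lemma \ref{families} concludes.
\end{proof}

We only apply this when $F$ lands in shifted perverse hearts. Then $F$ is a classical datum: exact functors of abelian categories, with isomorphisms expressing their compatibility with $\boxtimes$, the unit and pullback along projections, subject to the usual coherence diagrams.

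\begin{prop}\label{liftR}
Each realisation $R$ of \textup{(H3)} lifts to a morphism of coefficient systems $\dcal\to\dcal^b_c$ which is t-exact and conservative, and commutes with the six operations.
\end{prop}
\begin{proof}
The restriction of $R$ to the shifted hearts is a morphism $\pcal\to\pi^*\dcal^b_c$. Its exact extensions induce $R$ on homotopy categories, so \eqref{supp} holds. Let $F\colon\dcal\to\dcal^b_c$ be the resulting transformation. By Proposition \ref{glue} it is enough to study it on $\QP$. If $i$ is a closed immersion of $X$ into a smooth variety as above, then on homotopy categories
\[F_X\simeq F_Xi^*i_*\simeq i^*Fi_*\simeq i^*Ri_*\simeq R_X.\]
So $F$ is t-exact and conservative. We use this isomorphism below only to show that certain objects vanish.

\emph{The functors $f_\sharp$.} Let $f$ be \'etale. After a surjective base change, it is a finite trivial covering over each connected component; there $f_\sharp$ is a finite sum, with which $F$ commutes. As pullback along a surjection is conservative on $\dcal^b_c$, $F$ commutes with $f_\sharp$. Next let $p\colon\A^1_X\to X$. Since $p^*$ is fully faithful, the exchange map $p_\sharp F\to Fp_\sharp$ is invertible on the image of $p^*$, and every $M$ lies in a triangle $N\to M\to p^*p_\sharp M$ with $p_\sharp N=0$. On $N$ both sides vanish, because $p_\sharp FN\simeq p_\sharp RN\simeq Rp_\sharp N$. A smooth morphism is, locally on its source, a composite of morphisms of these two kinds. By \eqref{cech}, $F$ is a morphism of coefficient systems.

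\emph{The functors $f_*$, $f_!$ and $f^!$.} By Theorem \ref{six} it suffices to treat $j_*$ for an open immersion $j$. Let $i$ be its closed complement. The map $Fj_*M\to j_*FM$ is invertible after $j^*$. Both sides are killed by $i^!$, since $i^!Fj_*M\simeq Ri^!j_*M=0$. By localisation the map is invertible.

\emph{Internal Hom.} Call $M$ good if $F\sHom(M,N)\to\sHom(FM,FN)$ is invertible for all $N$. Dualisable objects are good. Good objects are stable under extensions, and also under $j_\sharp$ and $i_*$, by the previous step and the formulas
\[\sHom(j_\sharp M,N)\simeq j_*\sHom(M,j^*N),\qquad\sHom(i_*M,N)\simeq i_*\sHom(M,i^!N).\]
By localisation and Noetherian induction, it remains to see that any $M$ is dualisable on a dense open subset. Dualisability means that $\sHom(M,\Q)\otimes M\to\sHom(M,M)$ is invertible. By (H3) this holds wherever $R(M)$ is lisse.
\end{proof}

From now on $R_B$, $R_\ell$ and $\rat$ denote these lifts.

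\section{The realisation functors.}\label{realsec}

Write $\dcal_N$ and $\dcal_H$ for $\dcal$ in the Nori and Hodge cases, and likewise $\pcal_N$ and $\pcal_H$. For $k\subset\C$ we compose $\dcal_H$, $\pcal_H$ and $\rat$ with $X\mapsto X_\C$, without changing notation. Theorem \ref{lift} and Proposition \ref{liftR} then give a coefficient system on $\Sch$ and a conservative morphism $\rat$ commuting with the six operations.

We will use twice the following \emph{cancellation principle}. If $G$ is conservative, and if $G$ and $G\circ F$ commute with an operation, then so does $F$. Indeed, the exchange map of $G\circ F$ is composed of that of $G$ and of the image under $G$ of that of $F$.

\subsection{Realisations of \'etale motives.}

\begin{lem}\label{initial}
Let $\ccal$ be a coefficient system on $\Sch$. Up to equivalence there is at most one morphism $\DM_c\to\ccal$. There is one if $\ccal$ is $\Q$-linear and idempotent complete, and if $\ccal(k)\to\ccal(k(\sqrt{-1}))$ is conservative.
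\end{lem}
\begin{proof}
The functor $\Ind$ preserves adjunctions and cofibre sequences of functors, so $\Ind\ccal$ is a cocomplete coefficient system. By (M1) it receives a unique morphism from $\SH$. By (M2) this factors in at most one way through $\DM$, which proves uniqueness.

Under the further hypotheses, the image of $\Q_k^-$ is a retract of the unit, so it lies in $\ccal(k)$. It vanishes over $k(\sqrt{-1})$, hence is zero, and so are its pullbacks. By (M2) we obtain a factorisation $\DM\to\Ind\ccal$. It commutes with the $f_\sharp$, because $\SH\to\DM$ does and is essentially surjective. It sends the generators $f_\sharp\Q(n)$ into the thick subcategory $\ccal$, and therefore restricts to $\DM_c\to\ccal$.
\end{proof}

\begin{thm}\label{real}
There are unique morphisms of coefficient systems $\Nor\colon\DM_c\to\dcal_N$ and, for $k\subset\C$, $\Hdg\colon\DM_c\to\dcal_H$. They commute with the six operations, and
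\[R_\ell\circ\Nor\simeq\rho_\ell,\qquad R_B\circ\Nor\simeq\rho_B,\qquad\rat\circ\Hdg\simeq\rho_B\]
as morphisms of coefficient systems.
\end{thm}
\begin{proof}
Bounded derived categories of abelian categories are idempotent complete, and so are their limits. Pullback to $k(\sqrt{-1})$ is conservative on $\dcal^b_c$, hence on $\dcal$. Lemma \ref{initial} gives the two morphisms and, by uniqueness, the three equivalences. The commutation with the operations follows by cancellation from Proposition \ref{liftR} and (M3), first on $\QP$ and then on $\Sch$ by Proposition \ref{glue}.
\end{proof}

\subsection{From Nori motives to Hodge modules.}
Assume that $k\subset\C$. For $Y$ smooth and quasi-projective, Theorem \ref{real} factors $\pH^0\rho_B$ as $\rat\circ\pH^0\Hdg$. By (N1) there is an exact functor $r\colon\Mp(Y)\to\MHM(Y)$ with compatible isomorphisms
\begin{equation}\label{defr}
\rat\circ r\simeq R_B,\qquad r\circ h\simeq\pH^0\Hdg.
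\end{equation}

\begin{lem}\label{hearts}
After shifting, the functors $r$ form a morphism $\pcal_N\to\pcal_H$ in $\Lax(I^\sm)$, and $\rat\circ r\simeq R_B$ in $\Lax(I^\sm)$.
\end{lem}
\begin{proof}
Through \eqref{defr}, the structure isomorphisms of $R_B$ and $\rat$ give natural isomorphisms of perverse sheaves
\begin{gather*}
\rat(rM\boxtimes rN)\simeq\rat r(M\boxtimes N),\qquad\rat(\Q_k)\simeq\rat r(\Q_k),\\
\rat\big(p^*(rM)[d]\big)\simeq\rat r\big(p^*M[d]\big),
\end{gather*}
where $p$ is a projection of relative dimension $d$. It suffices to show that they are morphisms of Hodge modules. They are then invertible, and all coherence diagrams commute because they do after the faithful functor $\rat$.

Suppose first that $M=h(A)$ and $N=h(A')$ with $A$ and $A'$ perverse. By (N2) and \eqref{defr}, the three maps are then the structure isomorphisms of $\rho_B\simeq\rat\circ\Hdg$, so they come from those of $\Hdg$. By (N2) it remains to pass to subquotients, one variable at a time.

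Let then $G,G'$ be exact functors with values in Hodge modules, and $\theta\colon\rat G\to\rat G'$ a natural transformation such that $\theta_M$ comes from a map $GM\to G'M$. If $M'\subset M$, the composite $GM'\to GM\to G'M\to G'(M/M')$ vanishes, because it does after $\rat$. So there are induced maps $GM'\to G'M'$ and $G(M/M')\to G'(M/M')$, and they lift $\theta_{M'}$ and $\theta_{M/M'}$.
\end{proof}

\begin{thm}\label{RH}
The functors $r$ extend to a morphism of coefficient systems $R_H\colon\dcal_N\to\dcal_H$ with $\rat\circ R_H\simeq R_B$. It is t-exact and commutes with the six operations, and $R_H\circ\Nor\simeq\Hdg$.
\end{thm}
\begin{proof}
By (C4), the isomorphism $\rat\circ r\simeq R_B$ holds for the exact extensions too. If $\varphi^*K=0$, then
\[\rat(\varphi^*rK)\simeq\varphi^*R_BK\simeq R_B\varphi^*K=0,\]
so $\varphi^*rK=0$. This is \eqref{supp}. Proposition \ref{univ} and Lemma \ref{hearts} now give $R_H$, and an equivalence $\rat\circ R_H\simeq R_B$. As $\rat$ is conservative and both $\rat$ and $R_B$ are t-exact, $R_H$ is t-exact. By cancellation it commutes with the $f_\sharp$ and with the six operations. The last equivalence is the uniqueness in Lemma \ref{initial}.
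\end{proof}

\subsection{Weights.}

\begin{prop}\label{weights}
For every $X\in\Sch$, the functors $\Nor$, $\Hdg$ and $R_H$ are weight exact.
\end{prop}
\begin{proof}
Weights in the targets are local, so we may assume $X\in\QP$. The functors $\Nor$ and $\Hdg$ send a Chow generator $p_*\Q_Y(n)[2n]$ to the object of the same name, which is pure of weight $0$ by (H4). They are thus weight exact by (M4).

As $R_H$ is t-exact, by (H4) it suffices to show that for $M\in\Mp(X)$ simple, $M$ and $R_H(M)$ are pure of the same weight. Pushing forward along a closed immersion, we may assume that $X$ is open in a projective space, so that $R_H(M)=r(M)$. The motives $A$ such that $M$ is a subquotient of no $h(A[w])$, $w\in\Z$, form a thick subcategory of $\DM_c(X)$, since $h$ is homological and $M$ is simple. By (N2) it is a proper subcategory, so by (M4) it misses a Chow generator $P$. Then $M$ is a subquotient of some $h(P[w])$, which is pure of weight $w$ by (N3). By \eqref{defr}, $r(M)$ is a subquotient of $\pH^w\Hdg(P)$, which is pure of weight $w$ by (H4).
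\end{proof}

This completes the proof of Theorem \ref{main}.

\appendix
\section{Coefficient systems and gluing.}\label{app}

Let $V$ be one of $\QP$, $\Var$ and $\Sch$.

\begin{defi}[{\cite[Definitions 7.5 and 7.7]{DG22}}]\label{cosys}
A \emph{coefficient system} on $V$ is a functor $\ccal\colon V^\op\to\CAlg(\Cat)$ with stable values, such that:
\begin{enumerate}
\item each $f^*$ has a right adjoint $f_*$, and each $\ccal(X)$ is closed;
\item for $f$ smooth, $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula;
\item $\ccal(\emptyset)=0$, and if $i$ is a closed immersion with open complement $j$, then $i_*$ is fully faithful with essential image the kernel of $j^*$;
\item if $p\colon\A^1_X\to X$ has zero section $s$, then $p^*$ is fully faithful and $p_\sharp s_*$ is an equivalence.
\end{enumerate}
A \emph{morphism} is an exact symmetric monoidal natural transformation commuting with the $f_\sharp$. For \emph{cocomplete} systems, the values are required to have all colimits and the morphisms to preserve them.
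\end{defi}

\begin{thm}[{\cite[Scholie 1.4.2]{Ayo07}, \cite[Theorem 2.4.50]{CD19}, \cite[Th\'eor\`eme 3.4]{Ayo10}}]\label{six}
A coefficient system has adjoint functors $f_!$ and $f^!$ for $f$ separated, with $f_!\simeq p_*j_\sharp$ for any compactification $f=pj$. On $\QP$, a morphism commutes with $f_!$, with $f_*$ for $f$ projective, and with $f^!$ for $f$ smooth. Consequently, if it commutes with $j_*$ for open immersions $j$, it commutes with all $f_*$ and $f^!$.
\end{thm}

For the last sentence, factor $f$ and use the triangle $i_*i^!\to\mathrm{id}\to j_*j^*$. The homotopy coherence of $f\mapsto f_!$ is also a general fact \cite[Theorem 5.19]{Dre18}. If $f$ is not separated, $f_!$ and $f^!$ are glued over an open cover of the source, and commutation with them reduces to the separated case.

Coefficient systems are Zariski sheaves \cite[Corollary 2.19]{Gal21}. Given a finite open cover of $X$, let $j_\alpha\colon U_\alpha\to X$ run over the intersections of its nonempty subfamilies. For a sheaf $\ccal$ we have $\ccal(X)=\lim_\alpha\ccal(U_\alpha)$. Hence, as soon as the adjoints exist,
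\begin{equation}\label{cech}
\colim_\alpha j_{\alpha\sharp}j_\alpha^*M\simeq M\simeq\lim_\alpha j_{\alpha*}j_\alpha^*M.
\end{equation}
These are finite (co)limits. If the cover is affine, the $U_\alpha$ are quasi-affine.

\begin{prop}[\emph{cf.} {\cite[Appendix A]{Tub25}}]\label{glue}
\begin{enumerate}
\item The right Kan extension to $\Sch$ of a coefficient system $\ccal$ on $V$ is a coefficient system.
\item Exact symmetric monoidal natural transformations between coefficient systems on $\Sch$ are the same as those between their restrictions to $\QP$. Such a transformation is a morphism, or a morphism commuting with the six operations, as soon as its restriction is.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\ccal(X)=\lim_{T\to X}\ccal(T)$ with $T\in V$. Let $f\colon Y\to X$ be quasi-affine. Then $T\mapsto T\times_XY$ is right adjoint to the forgetful functor $V_{/Y}\to V_{/X}$, hence cofinal. So $f^*$ is the limit of the pullbacks $\ccal(T)\to\ccal(T\times_XY)$. Applied to open immersions, this shows that the extension is a Zariski sheaf.

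In a limit of functors, adjoints that commute with the transition functors assemble to an adjoint computed termwise \cite[Corollary 4.7.4.18]{HA}. So if $f$ is smooth and quasi-affine, $f_\sharp$ exists and satisfies base change and the projection formula, as these are tested on the schemes $T$. On $V$, pushforwards and internal Homs commute with restriction to open subsets, by adjunction from axiom 2. Taking the limit over an affine cover of $X$, we get internal Homs, the functors $f_*$ for $f$ quasi-affine, and axioms 3 and 4.

Let now $f\colon Y\to X$ be arbitrary, and choose a finite affine cover of $Y$. The morphisms $j_\alpha$ and $fj_\alpha$ are quasi-affine. By \eqref{cech}, the objects
\[f_*M=\lim_\alpha(fj_\alpha)_*j_\alpha^*M\qquad\text{and, for $f$ smooth,}\qquad f_\sharp M=\colim_\alpha(fj_\alpha)_\sharp j_\alpha^*M\]
have the universal properties of the adjoints. Base change and the projection formula for $f_\sharp$ may be tested on objects $j_{\alpha\sharp}N$, where they follow from those for $j_\alpha$ and $fj_\alpha$. This proves 1.

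A Zariski sheaf on $\Sch$ maps to the right Kan extension of its restriction to $\QP$. This is a map of sheaves, invertible on $\QP$, hence invertible. The first claim of 2 follows. The exchange maps for $f_\sharp$, $f_*$ and $\sHom$ can be tested locally on the base. This settles $\sHom$ and the case of quasi-affine $f$, and the displayed formulas give all $f$. Finally $f_!\simeq p_*j_\sharp$, and the exchange map for $f^!$ can be tested locally on the source and the target.
\end{proof}

\end{document}
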